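# Unbiased estimation of a function of a mean: two moments suffice, and the Gaussian case decides

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanchet, Glynn and Pei construct an unbiased estimator of $g(EX)$ with finite variance and finite expected cost. They assume linear growth of $g$, a locally $\alpha$-Hölder gradient, and $3(1+\alpha)$ moments. We reach the same conclusion with two moments, no growth condition, and a Dini condition at the single point $EX$. We prove that the moment and smoothness thresholds are optimal among all sequential estimators. We also give a necessary and sufficient condition on $g$ in every dimension. In particular, an estimator exists for all finite-variance laws if and only if one exists for the family $\mathcal N(\theta,I)$. On the line, up to null sets, the estimable functions are exactly those pieced together from the Besov space $B^1_{1,1}$.

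## 1. Introduction

Let $X_1,X_2,\dots\in\mathbb R^d$ be i.i.d. with unknown law $\mu$, mean $m$ and, when it exists, covariance $\Sigma$. Let $U$ be independent auxiliary randomness. An *estimator* is a stopping time $N$ for the filtration $\sigma(U,X_1,\dots,X_n)$ together with an output $Z$ that is a measurable function of $U,X_1,\dots,X_N$. It may depend on $g$ but not on $\mu$. It is *valid at $\mu$* if
$$EZ=g(m),\qquad EZ^2<\infty,\qquad EN<\infty .$$
We call $g$ *estimable on $\Theta\subset\mathbb R^d$* if one estimator is valid at every law with finite second moment and mean in $\Theta$. As in [1], cost means the number of samples, and no uniformity in $\mu$ is required.

### 1.1 Known results

Theorem 1 of Blanchet, Glynn and Pei [1] uses the debiasing method of McLeish [2] and Rhee–Glynn [3]. It gives a valid estimator when $|g(x)|\le c(1+|x|)$, $\nabla g$ is $\alpha$-Hölder near $m$, and $E|X|^{3(1+\alpha)}<\infty$. The closest other results I know are these.

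- Wang and Wang [4] relax linear growth to a consistency assumption and a trade-off between moments of $X$ and moments of the multilevel differences. They keep the Hölder gradient.
- For a globally $\alpha$-Hölder derivative, $2(1+\alpha)$ moments give the required bound on the differences. See Giorgi, Lemaire and Pagès [5, §6.3].
- Chopin, Crucinio and Singh [6] need only two moments. They require a convergent Taylor series for $g$ about a point tuned to the unknown mean and variance.
- For Lipschitz functions, Syed and Wang [7] obtain unbiasedness and finite expected cost, but only moments of $Z$ of order below 2.
- For coins and dice, and output in $\{0,1\}$, Holtz–Nazarov–Peres [8] and Taylor [9] characterize the attainable power-law tails of $N$. For coins, some discontinuous functions are known to have unbiased sequential estimators [10].

### 1.2 New results

For $f:\mathbb R^d\to\mathbb R$ put
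$$\beta_k(f,\theta)=2^k\inf_{\ell\text{ affine}}\ \sup_{|x-\theta|\le 2^{-k}}|f(x)-\ell(x)|\in[0,\infty].$$
The first theorem allows $g$ to be given in pieces. Let $F_1,F_2,\dots\subset\mathbb R^d$ be closed, and let $f_1,f_2,\dots:\mathbb R^d\to\mathbb R$ be Borel. For $\theta\in\bigcup_iF_i$ put $i(\theta)=\min\{i:\theta\in F_i\}$ and $g(\theta)=f_{i(\theta)}(\theta)$. The basic case is $F_1=\mathbb R^d$ and $f_1=g$.

**Theorem 1 (explicit estimator).** *Let $(w_k)_{k\ge0}$ be positive and summable. There are estimators $(N_r,Z_r)$, $r\ge0$, each making at most $3(d+1)$ function evaluations and with $N_r$ independent of the samples, that have the following property. Suppose*
$$E|X|^2<\infty,\qquad m\in\textstyle\bigcup_iF_i,\qquad \beta_k(f_{i(m)},m)=O(w_k)\ \text{ as }k\to\infty .$$
*Then every $(N_r,Z_r)$ is valid at $\mu$. Moreover $v=\nabla f_{i(m)}(m)$ exists and*
$$\lim_{r\to\infty}\operatorname{Var}(Z_r)\,EN_r=v^T\Sigma v .$$

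This has four immediate consequences.

- The single choice $w_k=(k+1)^{-2}$ covers [1, Theorem 1] for every $\alpha>0$, with two moments and no growth condition. For example, the regenerative ratio of [1] needs 2 moments instead of $3+\varepsilon$.
- If $\nabla g$ has modulus of continuity $\omega$ with $\int_0^1\omega(t)\,dt/t<\infty$ (the Dini condition), one can take $w_k=\omega(2^{-k})$.
- In the basic case, $v^T\Sigma v$ is the asymptotic variance of the biased plug-in estimator. So exact unbiasedness is asymptotically free. Compare Vihola [11] for multilevel estimators.
- **Every semialgebraic function is estimable on $\mathbb R^d$**, including at its kinks and jumps. Examples are maxima, indicators of polyhedra, eigenvalues of symmetric matrices, and matrix rank. Indeed, $\mathbb R^d$ splits into finitely many embedded $C^2$ manifolds on each of which $g$ is $C^2$ [12, 4.2]. Each manifold is a countable union of compact sets on which $g$ agrees with a function in $C^2(\mathbb R^d)$.

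To state the exact condition, fix $A\ge1$. An *$A$-weight* is a sequence of Borel functions $b_k:\mathbb R^d\to[1,\infty)$, $k\in\mathbb Z$, with $b_k\equiv1$ for $k\le0$, such that
$$b_k\le b_{k+1}\le 8b_k,\tag{W1}$$
$$b_k(x)\le A\,b_k(\theta)+e^{A4^s}\big(b_k(\theta)-b_{k-s}(\theta)\big)\quad\text{for all integers }s\ge0\text{ and }|x-\theta|\le2^{s-k}.\tag{W2}$$
For $f\in C^2(\mathbb R^d)$ put
$$[f]_k=|f|+2^{-k}|\nabla f|+4^{-k}|\nabla^2f|,\qquad |f|_{k,\theta}=\sup_x e^{-A4^k|x-\theta|^2}[f]_k(x).$$

**Theorem 2 (characterization).** *For any set $\Theta\subset\mathbb R^d$ and any $g:\Theta\to\mathbb R$, the following are equivalent.*

*(a) $g$ is estimable on $\Theta$.*

*(b) Some estimator is valid at $\mathcal N(\theta,I)$ for every $\theta\in\Theta$.*

*(c) There are $A\ge1$, an $A$-weight $(b_k)$ and functions $g_k\in C^2(\mathbb R^d)$, $k\ge0$, such that for every $\theta\in\Theta$ we have $g(\theta)=\sum_kg_k(\theta)$ and the following sums are finite:*
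$$S_1=\sum_{k\ge0}\frac{4^k}{b_k(\theta)},\qquad S_2=\sum_{k\ge0}b_k(\theta)|g_k|_{k,\theta}^2,\qquad S_3=\sum_{0\le j\le k}b_j(\theta)|g_j(\theta)g_k(\theta)| .$$

Thus assuming more than two moments, or even Gaussian data with known covariance, does not enlarge the class of estimable functions.

**Theorem 3 (sharpness).**

*(a) Let $g$ be $C^1$ on an open set $\Theta$. Let $\mu$ have mean $m\in\Theta$ and $E(\nabla g(m)\cdot X)^2=\infty$. For every $\delta>0$, no estimator is valid at all laws $(1+\varphi)\mu$ with $\|\varphi\|_\infty\le\delta$ and mean in $\Theta$.*

*(b) Let $\omega$ be a concave modulus of continuity with $\int_0^1\omega(t)\,dt/t=\infty$. There is $g\in C^1(\mathbb R)$ with $|g'(x)-g'(y)|\le C\omega(|x-y|)$ for which no estimator is valid at $\mathcal N(\theta,1)$ for all $\theta\in[0,1]$.*

On the line, condition (c) of Theorem 2 takes a classical form if null sets are ignored. Recall that $B^1_{1,1}(\mathbb R)$ consists of the $f\in L^1$ with $\int_0^1\|f(\cdot+h)-2f+f(\cdot-h)\|_1\,h^{-2}dh<\infty$.

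**Theorem 4.** *Let $\Theta\subset\mathbb R$ be measurable. A function $g$ is estimable on $\Theta$ minus a Lebesgue null set if and only if $\Theta$ is, up to a null set, a countable union of measurable sets on each of which $g$ agrees with a function in $B^1_{1,1}(\mathbb R)$.*

### 1.3 Conventions

Constants $C$ may change from line to line and never depend on the level $k$. In Sections 2 and 4 they may depend on $\mu$ and on the data defining the estimator. For affine $\ell$ write
$$\|\ell\|_k=|\ell(m)|+2^{-k}|\nabla\ell|.$$
If a random affine function $L$ is independent of a mean $Y$ of $n$ samples, then
$$EL(Y)=EL(m),\qquad \operatorname{Var}L(Y)=\operatorname{Var}L(m)+n^{-1}E[\nabla L^T\Sigma\nabla L].\tag{1}$$
Both of our constructions linearize at a robust pilot estimate, as in classical one-step estimation, and then debias as in [2, 3]. Raw sample means enter the output only through affine functions. This is why two moments suffice.

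## 2. Proof of Theorem 1

Replace $w_k$ by $\sum_{j\le k}2^{j-k}w_j$, so that $w_{k-1}\le2w_k$. Put $\varepsilon_k=2^{-k}w_k\ge w_04^{-k}$.

**Affine approximations.** Let $a_k$ be the coordinatewise median of 15 independent means of $4^k$ samples each. Let $I_k$ be the least $i\le k$ with $\operatorname{dist}(a_k,F_i)\le2^{-k/2}$, or $1$ if there is none. This selection rule follows the idea of Dembo and Peres [13]. Clip $f_{I_k}$ to $[-2^k,2^k]$, and let $L_k$ be its affine interpolant at the nodes $a_k,\ a_k+2^{-k}\mathbf e_1,\dots,a_k+2^{-k}\mathbf e_d$.

Put $R_k=2^k|a_k-m|$. A median lies outside an interval only if at least 8 of the 15 means do. Chebyshev's inequality therefore gives $P(R_k>t)\le Ct^{-16}$, so $E(1+R_k)^{14}\le C$.

Let $f=f_{i(m)}$. For all $k$ from some $k_0$ on, choose an affine $\ell_k$ with $|f-\ell_k|\le C\varepsilon_k$ on $\{|x-m|\le2^{-k}\}$. Put $\ell_k=\ell_{k_0}$ for $k<k_0$. Then
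$$\|\ell_k-\ell_{k-1}\|_k\le C\varepsilon_k,\qquad |\ell_k(m)-g(m)|\le C\varepsilon_k .$$
Since $\sum w_k<\infty$, the gradients $\nabla\ell_k$ converge to some $v$. Since $\varepsilon_k=o(2^{-k})$, the function $f$ is differentiable at $m$ with gradient $v$. If $k-s\ge k_0$ and $|x-m|\le2^{s-k}$, telescoping from $\ell_{k-s}$ to $\ell_k$ gives
$$|f(x)-\ell_k(x)|\le C2^{s-k}\sum_{j=k-s}^kw_j\le C4^s\varepsilon_k .\tag{2}$$

An affine function bounded by $M$ at the nodes has $\|\cdot\|_k$-norm at most $C(1+R_k)M$. Suppose that $k$ is large and $R_k\le2^{k/2}$. The sets $F_i$ with $i<i(m)$ are at positive distance from $m$, so $I_k=i(m)$. Clipping has no effect at the nodes, because $f$ is bounded near $m$. Applying (2) with the least $s$ such that $2^s\ge1+R_k$ gives
$$\|L_k-\ell_k\|_k\le C(1+R_k)^3\varepsilon_k .$$
In every case, $\|L_k-\ell_k\|_k\le C(1+R_k)2^k\le C(1+R_k)8^k\varepsilon_k$. When $R_k>2^{k/2}$ we have $8^k\le R_k^6$. Hence $\|L_k-\ell_k\|_k\le C(1+R_k)^7\varepsilon_k$ for all $k$, and so
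$$E\|L_k-\ell_k\|_k^2\le C\varepsilon_k^2,\qquad E\|L_k-L_{k-1}\|_k^2\le C\varepsilon_k^2.\tag{3}$$

**The estimator.** Let $\tau_r=\sum_{k\ge r}w_k$ and $n_r=\lceil4^r/\tau_r\rceil$. Draw an independent $J$ with
$$P(J=k)=q_k=4^{r-k}w_k/\tau_r\qquad(k>r),$$
and $J=0$ with the remaining probability. Let $Y$ be a mean of $n_r$ fresh samples. If $J>r$, let $Y'$ be a mean of $4^J$ further samples. Output
$$Z_r=L_r(Y)+\mathbf 1\{J>r\}\,\frac{(L_J-L_{J-1})(Y')}{q_J}.$$

By (1) and (3), the second term has second moment at most $C\sum_{k>r}\varepsilon_k^2/q_k\le C4^{-r}\tau_r^2$. Its mean telescopes to $g(m)-EL_r(m)$. Also
$$n_r\le EN_r\le n_r+C4^r\le n_r(1+C\tau_r).$$
So the estimator is valid.

As $r\to\infty$ we have $\tau_r\to0$. Both $4^{-r}\tau_r^2$ and $\operatorname{Var}L_r(m)\le C\varepsilon_r^2$ are therefore $o(1/n_r)$. By (3), $\nabla L_r\to v$ in $L^2$. Now (1) gives $n_r\operatorname{Var}Z_r\to v^T\Sigma v$. ∎

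## 3. Theorem 2: (b) implies (c)

That (a) implies (b) is trivial. Assume (b), with $\Theta\ne\emptyset$. Write $P_x$ for sampling from $\mathcal N(x,I)$, for any $x\in\mathbb R^d$. Constants in this section depend only on $d$. As in the converse theorems of [8, 9], we split the output according to the scale of $N$. We first lengthen the stopping time slightly, which makes its survival probabilities regular in $x$.

Let $K_0=\inf\{k\ge0:N\le4^k\}$. Let $\Gamma$ be an independent integer with $P(\Gamma\ge i)=8^{-i}$ for $i\ge0$. Put
$$K=K_0+\Gamma,\qquad p_k(x)=P_x(K\ge k),\qquad b_k=1/p_k,\qquad g_k(x)=E_x[Z;K=k].$$
Conditioning on $K_0$ gives $p_k/8\le p_{k+1}\le p_k$, which is (W1).

Let $\mathcal G_k=\sigma(U,\Gamma,X_1,\dots,X_{4^k})$. Then $Z\mathbf 1\{K=k\}$ is $\mathcal G_k$-measurable, and $\{K\ge k\}\in\mathcal G_{k-1}$ for $k\ge1$. On $\mathcal G_k$,
$$\frac{dP_x}{dP_\theta}=\Lambda=e^{t\cdot W-|t|^2/2},\qquad t=2^k(x-\theta),\qquad W=2^{-k}\sum_{i\le4^k}(X_i-\theta).$$
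Take $\theta\in\Theta$, so that $Z\in L^2(P_\theta)$. This formula then shows that $p_k$ and $g_k$ are well defined and smooth on all of $\mathbb R^d$.

**Step 1: a conditional Gaussian bound.** For all $\theta,u\in\mathbb R^d$ and $k\ge0$,
$$E_\theta[e^{u\cdot W}\mid K\ge k]\le8e^{2|u|^2}.\tag{4}$$
To see this, write $W=\sum_{j=0}^k2^{j-k}\xi_j$, where $\xi_j=2^{-j}\sum_{4^{j-1}<i\le4^j}(X_i-\theta)$. Each $\xi_j$ is a centered Gaussian vector with covariance at most $I$, and it is independent of $\{K\ge j\}$. Hence
$$E_\theta[e^{2u\cdot\xi_j}\mid K\ge k]\le \frac{p_j(\theta)}{p_k(\theta)}e^{2|u|^2}\le8^{k-j}e^{2|u|^2}.$$
Put $\alpha_j=2^{j-k-1}$, so that $e^{u\cdot W}=\prod_j(e^{2u\cdot\xi_j})^{\alpha_j}$. Since $\sum\alpha_j\le1$ and $\sum(k-j)\alpha_j\le1$, Hölder's inequality gives (4).

Taking $u=t$, we get for all $x,\theta$ and $k$,
$$p_k(x)\le8\exp\!\big(\tfrac32\,4^k|x-\theta|^2\big)\,p_k(\theta).\tag{5}$$

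**Step 2: condition (W2).** Let $k\ge1$, $|x-\theta|\le2^{s-k}$ and $j=k-s$. Put $\delta=1-p_k(\theta)/p_j(\theta)$. By (5) at level $j$,
$$p_j(x)\ge c\,p_j(\theta),\qquad E_\theta[\Lambda^2;K\ge j]=e^{|t|^2}p_j(2x-\theta)\le Ce^{4^s}p_j(\theta),$$
where $c=e^{-3/2}/8$. By Cauchy–Schwarz,
$$p_j(x)-p_k(x)=E_\theta[\Lambda;\,j\le K<k]\le p_j(\theta)\,(Ce^{4^s}\delta)^{1/2}.$$
So either $p_k(x)\ge\frac c2p_j(\theta)$ or $\delta\ge c^2e^{-4^s}/(4C)$. In the first case, $b_k(x)\le(2/c)b_k(\theta)$. In the second, (5) with $x$ and $\theta$ exchanged gives
$$b_k(x)\le8e^{\frac324^s}b_k(\theta)\le C'e^{\frac524^s}\delta\,b_k(\theta)=C'e^{\frac524^s}\big(b_k(\theta)-b_j(\theta)\big).$$
Thus (W2) holds with an absolute constant $A$, which we take to be at least 4.

**Step 3: the three sums.** Fix $\theta\in\Theta$. Since $K<\infty$ almost surely, $\sum_kg_k(\theta)=g(\theta)$. Since $E4^\Gamma<\infty$,
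$$S_1\le\tfrac43E_\theta4^K\le C(1+E_\theta N).$$

Next, differentiate $g_k(\theta+2^{-k}t)=E_\theta[Z\Lambda;K=k]$ up to twice in $t$. Cauchy–Schwarz gives
$$[g_k]_k(x)^2\le C\,E_\theta[Z^2;K=k]\;E_\theta[(1+|W-t|)^4\Lambda^2;K\ge k].$$
We have $(1+|W-t|)^4\le C(1+|t|)^4\sum_{u=\pm\mathbf e_i}e^{u\cdot W}$. By (4), the last expectation is at most
$$C(1+|t|)^4e^{2(2|t|+1)^2-|t|^2}p_k(\theta)\le Ce^{8|t|^2}p_k(\theta).$$
As $A\ge4$, it follows that $b_k(\theta)|g_k|_{k,\theta}^2\le CE_\theta[Z^2;K=k]$. Hence $S_2\le CE_\theta Z^2$.

Finally, let $Z^*=\sup_jE_\theta[\,|Z|\mid K\wedge j]$. By Doob's $L^2$ inequality,
$$S_3\le\sum_jE_\theta[|Z|;K=j]\;E_\theta[\,|Z|\mid K\ge j]\le E_\theta[|Z|Z^*]\le2E_\theta Z^2 .$$
This proves (c). ∎

For later use we record that
$$\sum_k2^k|g_k|_{k,\theta}\le(S_1S_2)^{1/2}\le C\,E_\theta(1+N+Z^2)\qquad(\theta\in\Theta).\tag{6}$$

## 4. Theorem 2: (c) implies (a)

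We need a pilot estimate with Gaussian tails when the variance is unknown. The next lemma combines a variance estimate with the intersection of median-of-means intervals used by Devroye, Lerasle, Lugosi and Oliveira [14].

**Lemma 5.** *Fix $\lambda>0$. For each $k\ge0$ there is a sequential estimate $a_k$ of $m$ with the following property. For every $\mu$ with finite second moment, its expected sample size is at most $C4^k$ and*
$$P(2^k|a_k-m|>t)\le Ce^{-\lambda t^2}\qquad(0\le t\le k),$$
*where $C=C(\mu,\lambda)$.*

*Proof.* Take $a_0=0$. For $k\ge1$, fix an integer $r\ge16d\lambda$ and treat each coordinate separately. So let $X$ be real, with variance $\sigma^2$. Put
$$V=1+4^{-k}\sum_{i\le4^k}(X_{2i}-X_{2i-1})^2 .$$
Then $EV=1+2\sigma^2$. Chernoff's lower-tail bound for nonnegative variables gives $P(V<\sigma^2)\le e^{-c4^k}$, with $c=c(\mu)>0$.

Draw $n=48r\lceil V\rceil4^k$ fresh samples. For each $1\le j\le k$, form from them $2rj^2-1$ disjoint blocks of equal size at least $n/(4rj^2)$. Let $Q_j$ be the closed interval of radius $j2^{-k}$ about the median of the block means.

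Condition on a value $V\ge\sigma^2$. Each block mean misses $m$ by more than $j2^{-k}$ with probability at most $1/12$. So $m\notin Q_j$ with probability at most $4^{rj^2}12^{-rj^2}\le e^{-rj^2}$.

Output the midpoint of $\bigcap_{i=j_0}^kQ_i$, where $j_0$ is the least index for which this set is nonempty. If $m\in Q_i$ for all $i\ge j$, then $j_0\le j$, so the output lies in $Q_j$. Thus the error exceeds $2j2^{-k}$ with probability at most $2e^{-rj^2}+e^{-c4^k}$.

For $2\le u\le k$, take $j=\lfloor u/2\rfloor\ge u/4$. The error then exceeds $u2^{-k}$ with probability at most $Ce^{-d\lambda u^2}$. For $u<2$ this bound is trivial. A union bound over coordinates with $u=t/\sqrt d$ finishes the proof. ∎

**The estimator.** Assume (c), and put $G_k=\sum_{j\le k}g_j$. Stage $k\ge0$ uses fresh samples to compute the pilot $a_k$ of Lemma 5 with $\lambda=13A$, and an independent mean $Y_k$ of $4^k$ samples. Let
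$$T_k(x)=G_k(a_k)+\nabla G_k(a_k)\cdot(x-a_k).$$
Put $L_k=T_k$ if $|T_k(0)|+|\nabla T_k|\le e^{3Ak^2}$, and $L_k=0$ otherwise. Put $L_{-1}=0$, and
$$M_0=1,\qquad M_k=\max_{0\le j<k}b_j(a_j).$$
Take $U$ uniform on $(0,1)$, and run stage $k$ if and only if $U\le1/M_k$. This decision uses only the earlier stages. Output
$$Z=\sum_{k\ge0}\chi_k\,(L_k-L_{k-1})(Y_k),\qquad \chi_k=M_k\mathbf 1\{U\le1/M_k\}.$$

For the analysis, regard the samples of all stages as generated in advance. Fix $\mu$ with finite second moment and $m\in\Theta$. Abbreviate $b_k=b_k(m)$, and put
$$R_k=2^k|a_k-m|,\qquad\rho_k=R_k\wedge k,\qquad H_k=e^{4A\rho_k^2}.$$
By Lemma 5, $EH_k^3\le C$.

**Step 1: cost.** Apply (W2) with the least admissible $s$. For all $x,\theta$, this gives $b_k(x)\le Ce^{4A4^k|x-\theta|^2}b_k(\theta)$. Also $1\le b_k(\cdot)\le8^k$, which handles the case $R_k>k$. Therefore
$$\frac{b_k(a_k)}{b_k}+\frac{b_k}{b_k(a_k)}\le CH_k .\tag{7}$$
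So stage $k+1$ is run with probability at most $E[1/b_k(a_k)]\le C/b_k$. This event is independent of the cost of that stage. Hence $EN\le C(1+S_1)<\infty$.

**Step 2: the running maximum.** If $R_j\le1$, use (W2) with $s=0$. If $1<R_j\le j$, use it with $2^{s-1}<R_j\le2^s$. This gives
$$M_k\le Ab_k+\sum_{0\le j<k}\Big(\sum_{s\ge1}\mathbf 1\{\rho_j>2^{s-1}\}\,e^{A4^s}(b_j-b_{j-s})+8^j\mathbf 1\{R_j>j\}\Big).$$
The differences telescope: $\sum_{0\le j<k}(b_j-b_{j-s})\le sb_k$. By Lemma 5,
$$EM_k\le Ab_k+Cb_k\sum_{s\ge1}s\,e^{-9A4^{s-1}}+C\sum_j8^je^{-13Aj^2}\le Cb_k.\tag{8}$$
By (7), $M_k\le M_{k-1}+CH_{k-1}b_k$. Moreover $M_{k-1}$ is independent of $(a_{k-1},a_k)$. So for $k\ge1$,
$$E[M_k(H_k+H_{k-1})^2]\le Cb_k.\tag{9}$$

**Step 3: linearization error.** Put
$$u_k=4^{-k}+\sum_{j\le k}4^{j-k}|g_j|_{j,m}.$$
Then $u_{k-1}\le4u_k$. We have $b_k\le8^{k-j}b_j$ and $\sqrt8<4$, so Young's convolution inequality gives
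$$\sum_kb_ku_k^2\le C(1+S_2)<\infty.\tag{10}$$
In particular $u_k$ is bounded. Let $\ell_k$ be the tangent affine function of $G_k$ at $m$. Then $\|\ell_k\|_k\le C(k+1)$.

On the segment from $m$ to $a_k$ we have $|\nabla^2G_k|\le4^ku_ke^{AR_k^2}$. Taylor's formula gives
$$\|T_k-\ell_k\|_k\le Ce^{2AR_k^2}u_k .$$
If $R_k\le k$, then $|T_k(0)|+|\nabla T_k|\le C2^ke^{2Ak^2}$, so $L_k=T_k$ once $k$ is large. In every case,
$$\|L_k-\ell_k\|_k\le Ce^{3Ak^2}\le Ce^{4Ak^2}u_k .$$
Use the last bound when $R_k>k$ and for the finitely many small $k$. We conclude that $\|L_k-\ell_k\|_k\le CH_ku_k$ for all $k$.

Put $e_k=L_k(m)-G_k(m)$, $e_{-1}=0$ and $D_k=\nabla L_k-\nabla L_{k-1}$. Since $2^{-k}|\nabla g_k(m)|\le u_k$,
$$|e_k|+|e_{k-1}|+2^{-k}|D_k|\le C(H_k+H_{k-1})u_k\qquad(k\ge1).$$
Together with (9) and (10), this gives
$$\sum_{k\ge0}E\big[M_k\big(e_k^2+e_{k-1}^2+4^{-k}|D_k|^2\big)\big]<\infty.\tag{11}$$

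**Step 4: variance and mean.** After summation by parts, the $n$-th partial sum of $Z$ is
$$Z^{(n)}=\sum_{k\le n}\chi_kg_k(m)+\chi_ne_n-\sum_{k=1}^n(\chi_k-\chi_{k-1})e_{k-1}+\sum_{k\le n}\chi_kD_k\cdot(Y_k-m).$$
Conditionally on all samples, $E\chi_k=1$ and $E\chi_j\chi_k=M_{j\wedge k}$. In particular the increments $\chi_k-\chi_{k-1}$ are conditionally orthogonal, with second moments $M_k-M_{k-1}$. The four terms have the following second moments.

- The first has $\sum_{j,k\le n}g_j(m)g_k(m)EM_{j\wedge k}\le CS_3$, by (8).
- The second has $E[M_ne_n^2]$.
- The third has at most $\sum_kE[M_ke_{k-1}^2]$.
- The fourth has $\sum_{k\le n}4^{-k}E[M_kD_k^T\Sigma D_k]$. Here we use that the $Y_k-m$ are independent and centered given $U$ and the pilots.

By (11), $Z^{(n)}$ is bounded in $L^2$. By Step 1 only finitely many stages are run, so $Z^{(n)}\to Z$ almost surely. Hence $EZ^2<\infty$, and by uniform integrability
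$$EZ=\lim_nEZ^{(n)}=\lim_n\big(G_n(m)+Ee_n\big)=g(m).$$
This completes the proof of Theorem 2. ∎

## 5. Proof of Theorem 3

Wherever an estimator is valid,
$$E(N+Z^2)=\sup_nE[(N+Z^2)\wedge n;\ N\le n].$$
Each term on the right is continuous in the law for total variation. So $E(N+Z^2)$ is lower semicontinuous. By Baire's theorem, if the estimator is valid on a family continuously parametrized by a complete metric space, then $E(N+Z^2)$ is bounded on a nonempty open subset of that space.

**Part (a).** We combine this remark with the idea of Wolfowitz's information inequality [15]. Suppose such an estimator exists. The set $V=\{v:E_\mu(v\cdot X)^2<\infty\}$ is a linear subspace that does not contain $\nabla g(m)$. Shrink $\delta<1/2$ so that every law $\nu=(1+\varphi)\mu$ with $\|\varphi\|_\infty\le\delta$ has mean $m_\nu\in\Theta$ and $\nabla g(m_\nu)\notin V$.

By Baire's theorem, $E(N+Z^2)\le M$ on some open ball in the space of mean-zero functions $\varphi\in L^\infty(\mu)$. Let $\nu$ correspond to its center. Take a bounded $\psi$ with $\int\psi\,d\nu=0$. For small $t$ put
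$$\nu_t=(1+t\psi)\nu,\qquad\Lambda=\prod_{i\le N}(1+t\psi(X_i)).$$
Then $E_\nu\Lambda=1$, and Wald's identity gives
$$E_\nu(\sqrt\Lambda-1)^2=2E_\nu(1-\sqrt\Lambda)\le-E_\nu\log\Lambda\le Mt^2\!\int\psi^2d\nu .$$
By Cauchy–Schwarz,
$$|g(m_{\nu_t})-g(m_\nu)|^2=|E_\nu Z(\Lambda-1)|^2\le E_\nu[Z^2(\sqrt\Lambda+1)^2]\,E_\nu(\sqrt\Lambda-1)^2\le4M^2t^2\!\int\psi^2d\nu .$$
Put $v=\nabla g(m_\nu)$ and let $t\to0$. We obtain
$$\Big|\int v\cdot(x-m_\nu)\,\psi\,d\nu\Big|\le2M\|\psi\|_{L^2(\nu)}.$$
By centering, this holds for every bounded $\psi$. Taking for $\psi$ the truncations of $v\cdot(x-m_\nu)$ shows that $v\cdot X\in L^2(\nu)=L^2(\mu)$. This contradicts $v\notin V$.

**Part (b).** Let $F=\{\sum_{k\ge1}\epsilon_k4^{-k}:\epsilon_k\in\{0,1\}\}$ and $s_k=(-1)^k\omega(4^{-k})$. Define $g$ on $F$ by
$$g\Big(\sum_k\epsilon_k4^{-k}\Big)=\sum_k\epsilon_ks_k4^{-k}.$$
Looking at the first digit where $x,y\in F$ differ gives $|g(x)-g(y)|\le3|x-y|\,\omega(|x-y|)$.

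Extend $g$ to each bounded gap of $F$ by the interpolating cubic with zero derivative at both endpoints. Extend it by constants to the two unbounded gaps. On a gap of length $l$ we have $|g''|\le C\omega(l)/l$. By concavity, $g'$ has modulus $C\omega$ on the closed gap. It follows that $g$ is differentiable with $g'=0$ on $F$, and that $g'$ has modulus $C\omega$ on $\mathbb R$.

Suppose an estimator is valid at $\mathcal N(\theta,1)$ for all $\theta\in F$. By Baire's theorem, $E_\theta(N+Z^2)$ is bounded on a subset $F'$ obtained by fixing the first $n$ digits. Let $\nu$ be the law on $F'$ under which the other digits are independent and fair. With $g_j$ as in Section 3, (6) shows that the numbers
$$\gamma_j=2^j\int|g_j|_{j,\theta}\,\nu(d\theta)$$
are summable.

Fix $k>n$, and draw $x$ from $\nu$ conditioned on $\epsilon_k=\epsilon_{k+1}=0$. Each of $x$, $x'=x+4^{-k}$ and $x''=x+4^{-k-1}$ has law at most $4\nu$. Put
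$$Df=4^k\big(f(x')-f(x)\big)-4^{k+1}\big(f(x'')-f(x)\big).$$
Then $s_k-s_{k+1}=Dg=\sum_jDg_j$.

For $j\le2k$ we use $|Dg_j|\le4^{-k}\sup_{[x,x']}|g_j''|$, which gives $E|Dg_j|\le C2^{j-2k}\gamma_j$. For $j>2k$ we bound the three values of $g_j$ separately, which gives $E|Dg_j|\le C2^{2k-j}\gamma_j$. Hence
$$\sum_{k>n}\omega(4^{-k})\le\sum_{k>n}|s_k-s_{k+1}|\le C\sum_{j,k}2^{-|j-2k|}\gamma_j<\infty .$$
This contradicts $\int_0^1\omega(t)\,dt/t=\infty$. ∎

## 6. Proof of Theorem 4

Let $\mathcal D_k$ be the dyadic intervals of length $2^{-k}$. A function lies in $B^1_{1,1}(\mathbb R)$ if and only if it equals $\sum_{k\ge0}f_k$ almost everywhere, with $f_k\in C^2$ and
$$\sum_k\sum_{I\in\mathcal D_k}\sup_I\,[f_k]_k<\infty.\tag{12}$$
Sufficiency follows from $\|f_k(\cdot+h)-2f_k+f_k(\cdot-h)\|_1\le\min(4\|f_k\|_1,h^2\|f_k''\|_1)$. For necessity, take the Littlewood–Paley pieces of $f$. They satisfy $\sum_k2^k\|f_k\|_1<\infty$ [16, §§2.3.1, 2.5.12] and Bernstein's inequality $\|f_k^{(i)}\|_1\le C_i2^{ik}\|f_k\|_1$. Now apply $\sup_I|u|\le|I|^{-1}\int_I|u|+\int_I|u'|$.

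**Only if.** Discard the null set, and take $g_k$ from Section 3. Let
$$E_n=\{\theta\in\Theta:|\theta|\le n,\ E_\theta(N+Z^2)\le n\}.$$
Let $E_n'$ be the set of $\theta\in E_n$ with $|E_n\cap[\theta-2^{-k},\theta+2^{-k}]|\ge2^{-k}/n$ for all $k\ge0$. By Lebesgue's density theorem, the sets $E_n'$ cover $\Theta$ up to a null set.

Fix $n$. Choose smooth $\eta_k$ equal to 1 on $E_n'$, supported within distance $2^{-k-1}$ of it, with $[\eta_k]_k\le C$. If $I\in\mathcal D_k$ meets the support of $\eta_k$, then $|E_n\cap5I|\ge2^{-k}/n$, where $5I$ is the concentric dilate. Therefore
$$\sup_I[\eta_kg_k]_k\le Cn2^k\int_{E_n\cap5I}|g_k|_{k,\theta}\,d\theta .$$
By (6), the functions $\eta_kg_k$ satisfy (12). Their sum equals $g$ on $E_n'$.

**If.** We verify condition (c). After discarding a null set, inner regularity lets us write $\Theta$ as a disjoint union of compact sets $F_i$. On $F_i$ we have $g=\sum_kf_k^i$, where each sequence $(f_k^i)_k$ satisfies (12). Choose $c_i>0$ and numbers $\alpha_I>0$ such that
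$$\sum_k\sum_{I\in\mathcal D_k}\alpha_I<\infty,\qquad\alpha_I\ge c_i\sup_I[f_k^i]_k\quad\text{for all }i,k\text{ and }I\in\mathcal D_k .$$

*The weight.* Put $\kappa_n=8^n$ for $n\le0$ and $\kappa_n=2^{n/4}$ for $n\ge0$. For $k\ge0$ define
$$p_k(\theta)=\sum_{j\ge0}\sum_{I\in\mathcal D_j}2^{-j}\alpha_I\,\kappa_{j-k}\big(1+2^{j\wedge k}\operatorname{dist}(\theta,I)\big)^{-3/2},\qquad b_k=\frac{p_0}{p_k}.$$
Comparing term by term,
$$\tfrac18p_k\le p_{k+1}\le2^{-1/4}p_k,\qquad p_k(x)\le(1+2^k|x-\theta|)^{3/2}p_k(\theta).$$
This gives (W1). It also gives $b_k(x)\le(1+2^s)^3b_k(\theta)$ when $|x-\theta|\le2^{s-k}$, and $b_k-b_{k-s}\ge(1-2^{-1/4})b_k$ when $k,s\ge1$. So (W2) holds for some $A$. Moreover,
$$\int\sum_k4^kp_k\le C\sum_j\sum_{I\in\mathcal D_j}\alpha_I\Big(\sum_{k\ge j}2^{j-k}+\sum_{k<j}2^{-3(j-k)/4}\Big)<\infty .$$
Hence $S_1<\infty$ for almost every $\theta$. The terms with $j=k$ in the definition of $p_k$ show that $|f_k^i|_{k,\theta}\le Cc_i^{-1}2^kp_k(\theta)$.

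*The expansion.* For each $n$, choose $\eta_1^n,\dots,\eta_n^n\in C_c^\infty$ such that $\eta_i^n$ equals 1 near $F_i$ and 0 near the other sets among $F_1,\dots,F_n$. Put
$$G_k=\sum_{i\le n_k}\eta_i^{n_k}\sum_{j\le k}f_j^i,\qquad g_k=G_k-G_{k-1},\qquad G_{-1}=0 .$$
Here $n_k\ge0$ increases to infinity slowly enough that $[G_k]_k\le2^k$ everywhere, and that $G_k=\sum_{j\le k}f_j^i$ within distance $2^{-k/2}$ of $F_i$ for each $i\le n_k$.

Let $\theta\in F_i$. Then $\sum_kg_k(\theta)=g(\theta)$. For large $k$,
$$|g_k|_{k,\theta}\le|f_k^i|_{k,\theta}+2^{k+1}e^{-2^k}\le C_\theta2^kp_k(\theta),$$
where we used $p_k\ge8^{-k}p_0$. So $S_2<\infty$ whenever $S_1<\infty$. Finally, $b_j\le2^{-(k-j)/8}(b_jb_k)^{1/2}$ for $0\le j\le k$, so $S_3\le CS_2$.

Thus (c) holds outside a null set, and Theorem 2 applies. ∎
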